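# Radiative corrections to $B\to\pi l\nu$ at small recoil from the heavy-quark expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the $O(\alpha)$ correction to $B\to\pi l\nu$ with a slow pion, at leading power in $1/m_b$ and without treating the mesons as point-like. With a veto on energetic photons, all dependence on the $b$-quark and lepton masses is explicit and no matching scale remains. The result contains a structure-dependent double logarithm, $(\alpha/3\pi)\ln^2(m_b/\Lambda)$. In the chiral limit the remaining soft function is computed for both charge modes, up to two constants. At the endpoint the modes differ by $2.2\%$ plus one of these constants. Without the veto the correction is power enhanced and grows as $\alpha m_b^2/\Lambda^2$.

## 1 Introduction

The exclusive determination of $|V_{ub}|$ compares the measured $B\to\pi l\nu$ spectrum with lattice form factors, which are most precise when the pion is slow. Electromagnetic effects are usually included through the short-distance logarithm of Sirlin [1] and a universal photon generator [2]. Neither resolves the mesons.

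Bernlochner and Lacker [3] went further. They joined a point-like meson calculation to Sirlin's logarithm at a scale $\mu_0$ and found total corrections of $5.5(1.5)\%$ for charged and $4.1(1.0)\%$ for neutral pions. The errors are dominated by the dependence on $\mu_0=m_\pi$, and the authors advised caution in using these numbers.

Much has been learned since. Photon effects have been studied in exclusive [4] and inclusive [5] $b\to c$ decays. The non-radiative $B\to\pi l\nu$ amplitude has been factorized at *large* recoil [6]. The closest work to ours in method is the factorization of leptonic $B$ decays [7, 8, 9], from which we take the separation of scales and the use of a lepton Wilson line. At *small* recoil, Cirigliano and Pirjol [10] factorized the amplitude for an energetic real photon. We know of no treatment of the virtual corrections in this region beyond point-like mesons.

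This paper supplies one. There are three results:

1. Eqn. (4.8) gives the photon-vetoed correction, with no matching scale.
2. Eqns. (5.6) and (5.7) give its dependence on the kinematics and charge of a soft pion.
3. Eqn. (4.3), a consequence of the amplitude of [10], shows that the photon-inclusive correction is power enhanced.

We do not cover large recoil, and two hadronic constants remain uncalculated. We therefore do not give a new number for the total rate.

Section 2 reviews the tree-level decay and Section 3 separates the scales. Section 4 contains the next-to-leading order calculation, and Section 5 evaluates it for soft pions. Section 6 gives predictions and Section 7 concludes.

## 2 The tree-level decay at small recoil

Consider $\bar B(m_Bv)\to\pi(p)\,l^-(p_l)\,\bar\nu$, with $l=e,\mu$, in the $B$ rest frame. The pion has mass $m$ and energy $E$. With $\Lambda$ a hadronic scale, we take $E\sim\Lambda\ll m_b$ and $m_l\lesssim\Lambda$.

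At leading power the leptons are back to back, and $p_l=m_bn/2$ with $n=(1,0,0,1)$. Let $\theta$ be the polar angle of the pion and $\zeta=n\cdot p$. The charges are $Q_b=-\frac13$, $Q_u=\frac23$ and $Q_l=-1$. We write $a=\alpha/4\pi$.

The Hamiltonian is [1, 5]

$$
\mathcal H=\frac{4G_F}{\sqrt2}V_{ub}\,(1+ac)\,(\bar u\gamma^\mu P_Lb)(\bar l\gamma_\mu P_L\nu),\qquad c=4\ln\frac{M_Z}{\mu}-\frac{11}{3}. \tag{2.1}
$$

This holds in the $\overline{\rm MS}$ scheme with $d=4-2\epsilon$, anticommuting $\gamma_5$, and

$$
\gamma^\mu\gamma^\nu\gamma^\rho P_L\otimes\gamma_\mu\gamma_\nu\gamma_\rho P_L\to(16-4\epsilon)\,\gamma^\mu P_L\otimes\gamma_\mu P_L .
$$

For the reversed order of the second factor the coefficient is $4-8\epsilon$.

For left-handed two-component spinors define $[\chi\psi]=\chi_\uparrow\psi_\downarrow-\chi_\downarrow\psi_\uparrow$. Up to a sign, the Fierz identity is

$$
(\bar u\gamma^\mu P_Lb)(\bar l\gamma_\mu P_L\nu)=2\,[u^\dagger l^\dagger]\,[b\,\nu]. \tag{2.2}
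$$

The lepton and antineutrino spinors are $\sqrt{m_B}\,|\!\downarrow\rangle$ and $\sqrt{m_B}\,|\!\uparrow\rangle$. Hence

$$
|\mathcal M_0|=\frac{4G_F}{\sqrt2}|V_{ub}|\,2m_B|X_\downarrow|,\qquad X_s=\langle\pi|u_\uparrow^\dagger b_s|\bar B\rangle,\qquad |X_\downarrow|=\tfrac12f_+|\mathbf p|\sin\theta . \tag{2.3}
$$

Here $f_+$ is the usual form factor of the mode in question.

We also need the corresponding light-ray matrix elements, with a static $b$ quark and a gauge link $U$:

$$
X_s(\omega)=\int\frac{dt}{2\pi}\,e^{i\omega t}\,\langle\pi|u^\dagger_\uparrow(tn)\,U(tn,0)\,b_s(0)|\bar B\rangle . \tag{2.4}
$$

An outgoing $u$ quark of momentum $q$ has $\omega=-n\cdot q$. Define

$$
\langle F\rangle=\frac{\int d\omega\,X_\downarrow(\omega)\,F(\omega-i0)}{\int d\omega\,X_\downarrow(\omega)},\qquad Y_s=\int d\omega\,\frac{X_s(\omega)}{\omega-i0}. \tag{2.5}
$$

## 3 Next-to-leading order formalism

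### 3.1 Virtual corrections: separation of scales

We expand the photon loop by regions [11], in Feynman gauge and dimensional regularization. Four regions contribute.

*Hard photons*, with $k^2\sim m_b^2$, do not resolve soft momenta. They multiply $\mathcal M_0$ by a number $1+ah$.

*Hard-collinear photons* move along $n$ with $k^2\sim m_b\Lambda$. They have a scale only when exchanged between the lepton and a light quark. At lowest order in $\alpha_s$ this is the $u$ quark leaving the weak vertex, since any other quark would need a hard-collinear gluon to return the large momentum.

This region could involve many soft operators, because that quark propagates in the soft gluon field. In fact only (2.4) appears. By (2.2), the $b$ field is contracted with the neutrino and factors out. What remains is a Lorentz scalar built from lepton spinors, soft fields, and a coefficient that depends only on the invariants $p_l\cdot\partial\sim m_b\Lambda$.

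Take a term whose soft fields have dimension $d_O$ and are contracted with $N$ lepton spinors, with $p_l$ counting as two. Its size relative to the tree term is

$$
\frac{\Lambda^{d_O}\,m_b^{N/2}\,(m_b\Lambda)^{(2-d_O-N/2)/2}}{\Lambda^{3/2}\,m_b^{1/2}}=\Big(\frac{\Lambda}{m_b}\Big)^{(\tau-1)/2},\qquad \tau=d_O-\frac N2 . \tag{3.1}
$$

The number $\tau$ is the collinear twist. Every field contributes at least one unit to it, and so does every derivative other than $n\cdot D$. Thus $\tau\ge1$, with equality only for the single field $u_\uparrow^\dagger$ carrying any number of derivatives $n\cdot D$.

The lepton helicity makes $N$ odd. The coefficient has even mass dimension $2-\tau-N$, so $\tau$ is odd and the next term is of order $\Lambda/m_b$. This region therefore gives a factor $1+a\langle j\rangle$, and $j(\omega)$ can be computed with one free quark. In particular, no virtual term is power enhanced.

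*Collinear photons* move along $n$ with $k^2\sim m_l^2$. They couple to the hadrons through the total charge only. Other couplings are power suppressed, by the same counting or by $1/m_b$. This region gives a universal factor $1+az_l$.

*Soft photons*, with $k\sim\Lambda$, see the lepton as a Wilson line $W_n$ along $n$. They define the soft function $s$ through

$$
\langle\pi|u_\uparrow^\dagger b_\downarrow W_n|\bar B\rangle_{\rm QCD+QED}=X_\downarrow\,(1+as). \tag{3.2}
$$

This function depends on $E$, $\zeta$, $\mu$ and the charge mode, but not on $m_b$ or $m_l$. Virtual photons that are softer still see only Wilson lines and give scaleless integrals.

### 3.2 Real corrections

Let $E_c$ be the largest photon energy accepted, and $x_0=2E_c/m_B$. We treat two cases:

- For $E_c\ll|\mathbf p|$ the emission is eikonal and adds $2ar$ to the relative rate.
- For $E_c\gg\Lambda$ it is dominated by emission from the light quark.

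In the first case the distribution in $E$ and $\cos\theta$ is multiplied by $1+\delta$, where

$$
\delta=\frac{\alpha}{2\pi}\Big[\operatorname{Re}\big(c+h+\langle j\rangle+z_l+s\big)+r\Big]. \tag{3.3}
$$

The poles cancel in the sum, and each term denotes its $\overline{\rm MS}$ finite part.

### 3.3 Accuracy

We work at $O(\alpha)$, at leading power, and at lowest order in $\alpha_s$ in $h$, $j$ and the hard emission amplitude. QCD at the scale $\Lambda$ is not expanded.

For $|\omega|\gg\Lambda$ the function $X_s(\omega)$ has a perturbative tail of order $\alpha_s/\omega$ [12]. The average $\langle F\rangle$ is therefore defined with a cutoff of a few times $\Lambda$. Moving this cutoff changes $\delta$ at $O(\alpha\alpha_s)$. We neglect terms of that order, including their logarithms.

## 4 Next-to-leading order calculation

### 4.1 Energetic real photons

In this subsection $n$ points along the photon. When the $u$ quark emits, its propagator is $-\gamma\cdot n/[2(\omega-i0)]$. This is of order $1/\Lambda$ however hard the photon is, whereas the $b$ and lepton propagators are of order $1/m_b$. The $u$-quark graph is thus the leading one, as proved in [10].

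Only one photon helicity is emitted. Let $\chi$ be the left-handed spinor of the photon momentum. Eqn. (2.2) gives

$$
|\mathcal M_\gamma|=\frac{4G_F}{\sqrt2}|V_{ub}|\,\frac{2eQ_u}{\sqrt{E_\gamma}}\,\big|[\chi^\dagger l^\dagger]\,[Y\nu]\big| . \tag{4.1}
$$

Put $x=2E_\gamma/m_B$ and $\xi=1-2E_\nu/m_B$, so that $0<\xi<x$. Then $|[\chi^\dagger l^\dagger]|^2=m_B^2\xi$, and the phase space is $m_B^2\,dx\,d\xi/128\pi^3$. Averaging over the azimuth of the leptons gives

$$
|[Y\nu]|^2\to\frac{m_B}{x}\Big[(1-x)\,\xi\,|Y_\uparrow|^2+(x-\xi)\,|Y_\downarrow|^2\Big].
$$

Integrating over $\xi$,

$$
\int d\Phi_3\,|\mathcal M_\gamma|^2=\frac{2\alpha Q_u^2G_F^2|V_{ub}|^2m_B^4}{\pi^2}\int_0^{x_0}\!dx\,\Big[\frac{x(1-x)}3\overline{|Y_\uparrow|^2}+\frac x6\overline{|Y_\downarrow|^2}\Big]. \tag{4.2}
$$

The bar is the average over the angle between pion and photon. As a check, replacing the pion by the vacuum gives $Y_\uparrow=f_Bm_B/4\lambda_B$ and $Y_\downarrow=0$, which reproduces the leading-power $B\to\gamma l\nu$ spectrum [13].

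The corresponding tree-level integral is $2G_F^2|V_{ub}|^2f_+^2m_B^2\mathbf p^2/3\pi$. For $E_c\gg\Lambda$ the relative correction to $d\Gamma/dE$ is therefore

$$
\boxed{\;\delta_{\rm hard}=\frac{\alpha\,m_B^2\,x_0^2}{27\pi f_+^2\,\mathbf p^2}\Big[(6-4x_0)\,\overline{|Y_\uparrow|^2}+3\,\overline{|Y_\downarrow|^2}\Big]\;} \tag{4.3}
$$

Since $Y_s\sim f_+$, the photon-inclusive value at $x_0=1$ is positive and of order $\alpha m_b^2/\Lambda^2$. By isospin it is the same in both modes. All other real and virtual terms are smaller by at least $\Lambda/m_b$, up to logarithms.

### 4.2 Soft real photons

Let $H$ be the charged meson of the decay. The standard eikonal integral [14] gives

$$
r=2\,(2B_{Hl}-B_{HH}-B_{ll}),\qquad B_{ij}=\int_0^1\!dt\,\frac{p_i\cdot p_j}{P_t^2}\Big[\ln\frac{2E_c}{\mu}-\frac{\operatorname{artanh}\beta_t}{\beta_t}\Big]. \tag{4.4}
$$

Here $P_t=tp_i+(1-t)p_j$, and $\beta_t$ is its velocity. If $H$ is at rest, then with $\ell=\ln(m_b^2/m_l^2)$

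$$
r=r_0\equiv2(\ell-2)\ln\frac{2E_c}{\mu}-\frac{\ell^2}2+\ell+2-\frac{\pi^2}3 . \tag{4.5}
$$

For a moving $\pi^+$, the difference $r-r_0$ is finite as $m_l/m_b\to0$, because the collinear singularity does not depend on the meson velocity. It equals $4\ln(\zeta/m)\ln(2E_c/\mu)$ plus a function of that velocity, and it vanishes at $\mathbf p=0$.

### 4.3 Virtual corrections

Let $L=\ln(m_b/\mu)$. The graphs evaluated in App. A give

$$
\begin{aligned}
h&=Q_b^2(3L-2)-2Q_bQ_u+Q_bQ_l\Big(-2L^2+2L-4-\frac{\pi^2}{12}\Big),\\
j&=Q_uQ_l\Big(\ln^2\frac{m_b\,\omega}{\mu^2}-1-\frac{\pi^2}6\Big).
\end{aligned} \tag{4.6}
$$

The collinear factor is the known factor relating a massive to a massless fermion leg [15]:

$$
z_l=Q_l^2\Big(2\ln^2\frac\mu{m_l}+\ln\frac\mu{m_l}+2+\frac{\pi^2}{12}\Big). \tag{4.7}
$$

The function $h$ shows why the matching in [3] is unstable. Photons between $m_\pi$ and the lepton energy generate double logarithms, which Sirlin's single logarithm does not contain.

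### 4.4 The next-to-leading order rate

Inserting the charges gives

$$
\begin{aligned}
c&=4\ln(M_Z/m_b)+4L-\tfrac{11}3,\\
h&=-\tfrac23L^2+L-\tfrac{10}9-\tfrac{\pi^2}{36},\\
j&=-\tfrac23\big(L+\ln(\omega/\mu)\big)^2+\tfrac23+\tfrac{\pi^2}9,\\
z_l+r_0&=2L^2-5L+2(\ell-2)\ln x_0+\tfrac32\ell+4-\tfrac{\pi^2}4 .
\end{aligned}
$$

Their sum yields the main result:

$$
\boxed{\;\delta=\frac{\alpha}{2\pi}\Big\{4\ln\frac{M_Z}{m_b}+(\ell-2)\Big(2\ln x_0+\frac32\Big)+\frac23\operatorname{Re}\Big\langle\ln^2\frac{m_b}{\omega}\Big\rangle+\frac{26}9-\frac{\pi^2}6+\hat s\Big\}\;} \tag{4.8}
$$

where

$$
\hat s=\operatorname{Re}\Big[s-\frac43\Big\langle\ln^2\frac\omega\mu\Big\rangle\Big]+r-r_0 . \tag{4.9}
$$

The function $\hat s$ is independent of $m_b$ and $m_l$, so (4.8) displays every logarithm of these masses. The structure-dependent double logarithm has coefficient $-Q_uQ_l=\frac23$. It measures a quark charge and cannot arise in a model that knows only meson charges. Its single-logarithmic partner is fixed by $\langle\ln\omega\rangle$.

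There are two independent checks.

*Scale independence.* For the $\pi^0$ mode, $\delta$ is independent of $\mu$ if

$$
\frac{ds}{d\ln\mu}=3Q_u^2+2Q_uQ_l+4Q_uQ_l\Big\langle\ln\frac\omega\mu\Big\rangle . \tag{4.10}
$$

The operator in (3.2) also defines the generalized decay constant $F_+$ of [8, 9]. There it carries a subtraction at a cutoff $\Lambda_c$, which adds $Q_uQ_l\langle\ln^2(\mu^2/\Lambda_c\omega)\rangle$ to $s$. The right side of (4.10) then becomes $3Q_u^2+2Q_uQ_l+4Q_uQ_l\ln(\mu/\Lambda_c)$. This agrees with Eqns. (2.20) and (2.27) of [9].

*Muon decay.* For $Q_u=0$ and $Q_b=Q_l=-1$,

$$
h+z_l+r_0=2(\ell-2)\ln x_0+\tfrac32\ell-2-\tfrac{\pi^2}3 .
$$

Replacing the cut on $2E_\gamma$ by the same cut on $E_\gamma(1+\cos\theta_{l\gamma})$ adds

$$
-2\int_0^1dt\,\frac{t\ln t}{1-t}=\frac{\pi^2}{3}-2 .
$$

The constant becomes $-4$, and we recover the endpoint of the electron spectrum in muon decay [16].

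## 5 Evaluation for soft pions

For $E\ll\Lambda$ we use heavy-hadron chiral perturbation theory [17]. Let $\Delta=m_{B^*}-m_B$ and $\bar E=E+\Delta$, and let $g$ be the $B^*B\pi$ coupling.

At leading order, $X_s(\omega)=X_s\,\phi_+(\omega)$, where $\phi_+$ is the $B$-meson distribution amplitude [18, 10]. The average in (4.8) is then taken with $\phi_+$, and $Y_s=X_s/\lambda_B$ with $\lambda_B^{-1}=\int d\omega\,\phi_+/\omega$. Moreover,

$$
|X_\uparrow|\propto1-\rho\cos\theta,\qquad |X_\downarrow|\propto\rho\sin\theta,\qquad\rho=g|\mathbf p|/\bar E,
$$

with a common factor. Eqn. (4.3) at $x_0=1$ becomes

$$
\delta_{\rm hard}=\frac{\alpha}{54\pi}\,\frac{m_B^2}{\lambda_B^2}\Big(\frac1{\rho^2}+\frac43\Big). \tag{5.1}
$$

We now compute $s$. As is customary for $K_{l3}$ decays [19], meson mass splittings and $\pi^0$–$\eta$ mixing are assigned to $f_+$.

The operator in (3.2) carries one unit of angular momentum along $n$. At leading order it acts by annihilating a transversely polarized $B^{*-}$, with polarization $\varepsilon_\perp$. Both modes thus proceed through $\bar B\to\pi B^{*-}$, with amplitude proportional to $\varepsilon_\perp\!\cdot p/\bar E$.

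A direct $B\to\pi$ term needs a derivative and has no pole, so it is suppressed by $E/\Lambda$. The same is true of magnetic couplings and charge radii. What remains are loops with minimal coupling, and $O(\alpha)$ corrections to the $B^{*-}$ decay constant and to the pion couplings.

### 5.1 Neutral pion

A unit negative charge sits at rest until the weak decay, whenever the pion is emitted. The loops sum to a scaleless average of two Wilson lines. Hence

$$
\hat s(\pi^0)=\hat s_0, \tag{5.2}
$$

a constant independent of $E$ and $\theta$.

### 5.2 Charged pion

The $B^{*-}$ decay constant is common to both modes. The ratio of the pion couplings is its isospin value times $1+a\kappa(\mu)$.

Define $\int_k=(\mu^2e^{\gamma_E})^\epsilon\int d^dk/(i\pi^{d/2})$ and $L_\epsilon=1/\epsilon-\ln(m^2/\mu^2)$. The on-shell wave-function correction of the pion vanishes in dimensional regularization. The contact vertex from the covariant derivative of the pion cannot exchange a photon with the $B^*$ or the lepton, since $\varepsilon_\perp\cdot v=\varepsilon_\perp\cdot n=0$.

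In units of $a$ times the tree amplitude, three of the remaining graphs are

$$
\begin{aligned}
B^*\text{ self-energy:}&\quad \frac2\epsilon+4-4\ln\frac{2\bar E}\mu,\\
\text{contact vertex to pion:}&\quad-\int_0^1\!dx\,(2-x)(L_\epsilon-2\ln x)=-\frac32L_\epsilon-\frac72,\\
B^*\text{ to lepton:}&\quad-2\,\Gamma(-\epsilon)\Gamma(2\epsilon)e^{\epsilon\gamma_E}\Big(\frac\mu{2\bar E}\Big)^{2\epsilon}.
\end{aligned} \tag{5.3}
$$

The last two join the pion to the lepton and to the $B^*$. With $+i0$ in each denominator, their sum is

$$
-\int_k\frac{\varepsilon_\perp\!\cdot(p+k)}{\varepsilon_\perp\!\cdot p}\;\frac{(2p+k)_\mu}{k^2(k^2+2p\cdot k)}\;\frac{1}{-\bar E-k^0}\Big[v^\mu-\frac{\bar E\,n^\mu}{-n\cdot k}\Big].
$$

Combine the photon and pion propagators with a Feynman parameter $x$. The other denominators do not depend on $k_\perp$, so the first factor becomes $1-x$. Cancelling $n\cdot k$ and $k^0$ in the numerator leaves

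$$
\int_0^1dx\,(1-x)\,\big(I_0-2E\,I_1+2\zeta\bar E\,I_2\big). \tag{5.4}
$$

Here $I_0$, $I_1$ and $I_2$ are the integrals of $[(k+xp)^2-x^2m^2]^{-2}$ multiplied by $1$, by $1/(-\bar E-k^0)$ and by $1/[(-\bar E-k^0)(-n\cdot k)]$, respectively.

Use the parameter $xy$ for the static propagator, and integrate over the parameter of the lepton line. With

$$
A=2y\bar E,\qquad P=y^2-2yE+m^2,\qquad R=A+P,
$$

this gives $I_0=L_\epsilon-2\ln x$ and

$$
I_1=-2\int_0^\infty\!\frac{dy}{A+xP},\qquad I_2=\frac{2N_\epsilon}{x^{1+\epsilon}}\int_0^\infty\!\frac{dy}{(y-\zeta-i0)(A+xP)^{1+\epsilon}},
$$

where $N_\epsilon=(\mu^2e^{\gamma_E})^\epsilon\,\Gamma(1+\epsilon)$.

The $I_0$ term of (5.4) is $\frac12L_\epsilon+\frac32$, and the $x$ integral of the $I_1$ term is elementary. The $I_2$ term equals

$$
2\int_0^\infty\frac{dy\;\zeta\,G(y)}{y(y-\zeta-i0)},\qquad G=AN_\epsilon\int_0^1\frac{dx\,(1-x)}{[x(A+xP)]^{1+\epsilon}} .
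$$

As $y\to0$, $G$ approaches

$$
G_0=\Gamma(-\epsilon)\Gamma(1+2\epsilon)e^{\epsilon\gamma_E}(\mu m/A)^{2\epsilon}.
$$

The difference can be integrated at $\epsilon=0$, where

$$
G-G_0=-\ln\frac R{m^2}-\frac AP\ln\frac RA .
$$

For $G_0$ we use

$$
\int_0^\infty \frac{dy\;\zeta\,y^{-1-2\epsilon}}{y-\zeta-i0}=\frac{\pi\,(-\zeta-i0)^{-2\epsilon}}{\sin2\pi\epsilon}.
$$

Let $\eta=\ln(\zeta/m)-i\pi$. The $G_0$ term and the last line of (5.3) add up to

$$
\frac{2\eta}\epsilon+4\eta\ln\frac\mu{2\bar E}-2\eta^2-\frac{2\pi^2}3 . \tag{5.5}
$$

The real part of this pole cancels against real emission. The other poles add up to $1/\epsilon$ and renormalize the coupling, so that $\kappa(\mu)=\kappa-2\ln(\mu/\Lambda_\chi)$ for a fixed reference scale $\Lambda_\chi$. Collecting all terms,

$$
\boxed{\;\hat s(\pi^+)=\hat s_0+\kappa+\operatorname{Re}T+r-r_0\;} \tag{5.6}
$$

with

$$
\begin{aligned}
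T={}&2-\frac{2\pi^2}3+2\ln\frac{m\Lambda_\chi}{4\bar E^2}+4\eta\ln\frac\mu{2\bar E}-2\eta^2\\
&+\int_0^\infty\!dy\,\Big\{\frac{4E}{P}\Big[\frac RP\ln\frac RA-1\Big]-\frac{2\zeta}{y(y-\zeta-i0)}\Big[\ln\frac R{m^2}+\frac AP\ln\frac RA\Big]\Big\}.
\end{aligned} \tag{5.7}
$$

The apparent singularities at $P=0$ are removable. The $\mu$ dependence of $\operatorname{Re}T$ cancels that of $r-r_0$, as it must.

### 5.3 The endpoint

For $\mathbf p\to0$ put $\cos\varphi=\Delta/m$ and $D=\bar E/m=1+\cos\varphi$. The integrals of App. B give

$$
\operatorname{Re}T=2\ln\frac{\Lambda_\chi}m+\pi^2-\varphi^2+\frac{10}3+\frac23D\ln2D+\frac23\Big(1+\frac4D\Big)\varphi\sin\varphi . \tag{5.8}
$$

The formal limit $D\to0$ provides a check, since the virtual $\pi^+B^{*-}$ pair is then nonrelativistic. Its wave function is $\psi=\varepsilon_\perp\!\cdot\nabla(e^{-\gamma|\mathbf x|}/|\mathbf x|)$ with $\gamma^2=2m\bar E$. First-order Coulomb perturbation theory at $\mathbf p\to0$ gives

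$$
\frac{\langle\mathbf p|\,\alpha/|\mathbf x|\,|\psi\rangle}{\bar E\,\langle\mathbf p|\psi\rangle}=\frac{2\alpha\gamma}{3\bar E}=\frac{4\alpha}{3\sqrt{2D}} .
$$

This is the leading term of $a\operatorname{Re}T$ in (5.8).

## 6 Predictions

We remove from (4.8) the universal lepton radiator

$$
\delta_{\rm rad}=\frac\alpha\pi(\ell-2)\Big(\ln x_0+\frac34\Big)
$$

and quote $\hat\delta=\delta-\delta_{\rm rad}$, which is independent of the lepton flavour. The inputs are:

- $\alpha=1/137.036$, $M_Z=91.19$ GeV and $m_b=4.8$ GeV;
- $m=139.6$ MeV, $\Delta=45$ MeV and $\Lambda_\chi=775$ MeV;
- $g=0.5$ and $\lambda_B=0.4(1)$ GeV.

For $\phi_+$ we use the model $\omega\,e^{-\omega/\lambda_B}/\lambda_B^2$, for which

$$
\Big\langle\ln^2\frac{m_b}\omega\Big\rangle=\Big(\ln\frac{m_b}{\lambda_B}-1+\gamma_E\Big)^2+\frac{\pi^2}6-1=4.9 .
$$

### 6.1 Uncertainties

There is no matching uncertainty. Varying $\lambda_B$ changes $\hat\delta$ by $0.1\%$.

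We assign $\hat s_0,\kappa=0\pm4$. This corresponds to $\pm\alpha/\pi$ in the amplitude, as assumed for the analogous constant in [8], and to $0.46\%$ each in the rate. We allow a further $0.3\%$ for power, chiral and $O(\alpha\alpha_s)$ terms. These assignments are estimates of natural size, not bounds.

### 6.2 Vetoed rate and corrections to $|V_{ub}|$

Eqn. (5.8) gives $\operatorname{Re}T=19.1$. The results are:

| Mode | $\hat\delta$ | Estimate | $1/\sqrt{1+\hat\delta}$ |
|---|---|---|---|
| $B^-\to\pi^0l^-\bar\nu$, soft pion | $(1.89+0.116\,\hat s_0)\%$ | $1.9(6)\%$ | $0.991(3)$ |
| $\bar B^0\to\pi^+l^-\bar\nu$, endpoint | $(4.11+0.116\,(\hat s_0+\kappa))\%$ | $4.1(7)\%$ | $0.980(3)$ |

The last column multiplies the value of $|V_{ub}|$ extracted in these kinematics when only $\delta_{\rm rad}$ has been applied. For comparison, Sirlin's logarithm alone gives $\hat\delta=1.4\%$.

The difference between the modes at the endpoint is $(2.22+0.116\,\kappa)\%$. It is independent of $m_b$, $\phi_+$ and $\hat s_0$. It is numerically close to the Coulomb estimate $\pi\alpha$ [20], although (5.8) shows that it is not equal to it.

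Away from the endpoint, Eqns. (5.2) and (5.6) fix the dependence of the correction on $E$ and $\theta$ with no unknown constant.

### 6.3 Photon-inclusive rate

At $E=0.3$ GeV, Eqn. (5.1) gives $\delta_{\rm hard}\approx6\%$. This value is only indicative. It scales as $\lambda_B^{-2}$, and QCD and chiral corrections are sizeable.

The region $E\sim\Lambda$ contributes a width proportional to $m_b^2\Lambda^3$. With the standard scaling $f_+(0)\sim(\Lambda/m_b)^{3/2}$, this is the same power as the total width. Eqn. (4.3) then contributes $\alpha m_b^2/\Lambda^2$, up to logarithms, to the total correction studied in [3].

That quantity therefore has no finite heavy-quark limit, and it is a different observable from $\hat\delta$. A precise extraction of $|V_{ub}|$ should specify a photon veto.

## 7 Conclusion

At small recoil, the point-like model of the radiative corrections to $B\to\pi l\nu$ can be replaced by a systematic expansion. The vetoed rate is given by (4.8), which has no matching scale and contains all $O(\alpha)$ logarithms of $m_b$ and $m_l$. For soft pions its remaining function is reduced to two constants. The photon-inclusive rate is dominated, in its $O(\alpha)$ part, by the power-enhanced term (4.3).

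Still open are the values of $\hat s_0$ and $\kappa$, the $O(\alpha\alpha_s)$ terms, and the interpolation to large recoil.

## Appendix A: Hard and hard-collinear integrals

Let $\Gamma=\gamma^\mu P_L$, $P_b=m_bv$ and $\hat k=\gamma\cdot k$. Tensor products list the quark line first. Each exchange graph is $aQ_iQ_j\int_k\mathcal N$ divided by its three propagator denominators.

The $b$ wave function gives $Q_b^2(-3/2\epsilon+3L-2)$. The massless self-energies are scaleless.

**$b$–lepton exchange.** The numerator is

$$
\mathcal N=\Gamma(2P_b^\alpha+\hat k\gamma^\alpha)\otimes(2p_{l\alpha}+\gamma_\alpha\hat k)\Gamma .
$$

Shift $k\to k-x[yP_b+(1-y)p_l]$. The measure is $x\,dx\,dy$ and the mass parameter is $m_b^2x^2y$.

Terms with $\hat p_l\hat p_l$ vanish in $d$ dimensions. The other terms that are not proportional to $\Gamma\otimes\Gamma$ have finite coefficients. They vanish by (2.2) and $P_b=p_l+p_\nu$. Hence

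$$
\mathcal N\to\big[2m_b^2(1-x)+(4-8\epsilon)k^2/d\big]\,\Gamma\otimes\Gamma .
$$

The integral is

$$
\frac{N_\epsilon}{m_b^{2\epsilon}}\int_0^1\!x\,dx\,dy\,(x^2y)^{-\epsilon}\Big[-\frac{2(1-x)}{x^2y}+\frac{2-4\epsilon}\epsilon\Big]=\frac{N_\epsilon}{m_b^{2\epsilon}}\Big(-\frac1{\epsilon^2}-\frac1\epsilon-4\Big).
$$

**$b$–$u$ exchange.** The $u$ momentum is zero and $\mathcal N=\gamma_\alpha\hat k\,\Gamma(2P_b^\alpha+\hat k\gamma^\alpha)$. Only transverse $\Gamma$ contributes. Shifting $k\to k-yP_b$ gives

$$
\mathcal N\to\big[m_b^2\big(-2y+(d-2)y^2\big)+(d-2)^2k^2/d\big]\,\Gamma .
$$

The integral is

$$
\frac{N_\epsilon}{m_b^{2\epsilon}}\int_0^1dy\,(1-y)\,y^{-2\epsilon}\Big[\frac2y-2+2\epsilon+\frac{2(1-\epsilon)^2}\epsilon\Big]=-2+O(\epsilon).
$$

These three contributions give $h$.

**$u$–lepton exchange.** For a quark of momentum $q$, let $S=2q\cdot p_l=-m_b\omega$. The numerator is

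$$
\mathcal N=(2q^\alpha+\gamma^\alpha\hat k)\Gamma\otimes(2p_{l\alpha}-\gamma_\alpha\hat k)\Gamma .
$$

Shift $k\to k-xq+yp_l$, so that the mass parameter is $-xyS$. The structure $\gamma^\alpha\hat p_l\Gamma\otimes\gamma_\alpha\hat q\,\Gamma$ has a finite coefficient and equals $2S\,\Gamma\otimes\Gamma$ by (2.2). Thus

$$
\mathcal N\to\big[2S(1-x-y)+4Sxy-(16-4\epsilon)k^2/d\big]\,\Gamma\otimes\Gamma .
$$

The integral is

$$
\frac{N_\epsilon}{(-S)^\epsilon}\int_{x+y<1}\frac{dx\,dy}{(xy)^\epsilon}\Big[\frac{2(1-x-y)}{xy}+4-\frac{8-2\epsilon}\epsilon\Big]=\Big(\frac{\mu^2}{-S}\Big)^{\epsilon}\Big(\frac2{\epsilon^2}-1-\frac{\pi^2}6\Big),
$$

up to $O(\epsilon)$. Its finite part gives $j$.

## Appendix B: Endpoint integrals

Set $m=E=\zeta=1$, $y=e^t$ and $\sigma=\cosh t-1$, so that $R/A=1+\sigma/D$. For even $f$,

$$
{\rm PV}\!\int_{-\infty}^{\infty}\frac{f(t)\,dt}{e^t-1}=-\frac12\int_{-\infty}^\infty f\,dt .
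$$

The real part of the integral in (5.7) is then $K_0+K_1+2K_2$, where

$$
\begin{aligned}
K_0&=-2\,{\rm PV}\!\int_0^\infty\! dy\,\frac{\ln(y^2+2y\cos\varphi+1)}{y(y-1)},\\
K_1&=D\int_{-\infty}^\infty\! dt\,\frac{\ln(1+\sigma/D)}{\sigma},\\
K_2&=\int_{-\infty}^\infty\! dt\,\frac{(D+\sigma)\ln(1+\sigma/D)-\sigma}{\sigma^2}.
\end{aligned}
$$

The same identity gives $dK_0/d\varphi=-2\varphi$. At $\varphi=0$, $K_0=4[\pi^2/6-\operatorname{Re}\operatorname{Li}_2(2)]=-\pi^2/3$. Hence $K_0=-\pi^2/3-\varphi^2$.

The other two follow from one integration by parts:

$$
\begin{aligned}
K_1&=2D\int_0^\infty\! dt\,\frac{1+e^{-t}}{\cosh t+\cos\varphi}=2D\ln2D+2\varphi\sin\varphi,\\
K_2&=\frac13\int_0^\infty\! dt\,\Big(\frac4\sigma-2e^{-t}\Big)\ln\Big(1+\frac\sigma D\Big)=\frac23\Big[\frac{K_1}D+(1-D)\ln2D+1-\varphi\sin\varphi\Big].
\end{aligned}
$$

Adding the first line of (5.7) with $\eta=-i\pi$ gives (5.8).
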